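\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,amscd}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{theorem*}{Theorem}

\def\Av{\operatorname{Av}}
\def\diag{\operatorname{diag}}
\def\supp{\operatorname{supp}}
\def\diam{\operatorname{diam}}
\def\id{\operatorname{id}}
\def\maD{\mathfrak{D}}
\def\maE{\mathcal{E}}
\def\maK{\mathcal{K}}
\def\maL{\mathcal{L}}
\def\maM{\mathcal{M}}
\def\maP{\mathcal{P}}
\def\C{\mathbb{C}}
\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\EG{\underline{E}\Gamma}

\begin{document}

\title{The Higson--Roe sequence for transformation groupoids.\\ An elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Benameur and Roy which places the Baum--Connes map of a transformation groupoid in a six-term exact sequence. Functoriality and Paschke--Higson duality both follow from one covering isometry, which we build from partitions of unity and ordinary approximate units. No theorem of Voiculescu type is invoked, and the proof works for any separable coefficient algebra.
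\end{abstract}

\section{Introduction}

Higson and Roe realized the assembly map of a discrete group as a connecting map in $K$-theory, so that its defect is measured by an analytic structure group \cite{HRsurgery}. Benameur and Roy \cite{BR1,BR2} extended this to the groupoid $X\rtimes\Gamma$ of a countable group $\Gamma$ acting on a finite-dimensional compact metrizable space $X$. The purpose of this paper is to prove their theorem by elementary means.

Nothing is gained by restricting to $C(X)$, so let $B$ be any separable $\Gamma$-$C^*$-algebra. A proper cocompact $\Gamma$-space $Z$ determines the Hilbert $B$-module
\[
H_Z=L^2Z\otimes\ell^2\Gamma\otimes\ell^2\N\otimes B
\]
and an extension $0\to C(H_Z)\to D(H_Z)\to Q(H_Z)\to0$ of dual Roe algebras, recalled in Section \ref{Review}. Let $\EG$ be a locally compact universal proper $\Gamma$-space, and put
\[
S_{i+1}(\Gamma;B)=\varinjlim_{Z} K_i(D(H_Z)),\qquad
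RK_i(\Gamma;B)=\varinjlim_{Z} KK^i_\Gamma(C_0(Z),B),
\]
where $i\in\Z_2$ and $Z$ runs over the closed invariant cocompact subsets of $\EG$. For $B=C(X)$ these are the groups $S_{i+1}(X\rtimes\Gamma)$ and $RK_i(X\rtimes\Gamma)$ of \cite{BR2}, and the following is the main theorem of that paper.

\begin{theorem*}
The Baum--Connes assembly maps $\mu_0$ and $\mu_1$ fit in an exact sequence
\[
\begin{CD}
K_0(B\rtimes_r\Gamma) @>>> S_1(\Gamma;B) @>>> RK_1(\Gamma;B)\\
@A{\mu_0}AA @. @VV{\mu_1}V\\
RK_0(\Gamma;B) @<<< S_0(\Gamma;B) @<<< K_1(B\rtimes_r\Gamma).
\end{CD}
\]
\end{theorem*}

The main difficulty is Paschke--Higson duality.

\begin{theorem*}
For every proper cocompact $\Gamma$-space $Z$, the Paschke map
\[
K_i(Q(H_Z))\longrightarrow KK_\Gamma^{i+1}(C_0(Z),B)
\]
is an isomorphism.
\end{theorem*}

In \cite{BR2} this is deduced from an equivariant form of the Pimsner--Popa--Voiculescu theorem \cite{PPV}, to which a separate paper \cite{BR3} is devoted. That route passes through Michael's selection theorem, which is why $X$ has to be finite-dimensional. It is also the route taken in \cite{BM} for other crossed products. The work closest to ours is that of Guentner, Willett and Yu \cite[Appendix B]{GWY}, who obtain a Paschke duality with coefficients from Fell's trick and Kasparov's version of Voiculescu's theorem \cite{K80}. Bunke, Engel and Land \cite{BEL} prove a duality for finite complexes by homotopy-theoretic methods. More general \'etale groupoids, which we do not treat, are studied in \cite{Guo,Mao}.

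Our proof rests on a single fact: \emph{every} equivariant Hilbert module over $Z$ embeds in $H_Z$ by an invariant pseudolocal isometry of finite propagation (Theorem \ref{Covering}). We construct the isometry directly. Cut the module into small pieces by a partition of unity. Remove a compact part of each piece and send it to the corresponding region of $H_Z$. Then cut what remains into smaller pieces, and repeat. The first $m$ rounds commute with functions modulo compact operators, and all later rounds take place inside sets of diameter $1/m$. This already gives pseudolocality, with no quasicentral approximate unit and no summable estimates. The isometry then provides both the maps of the inductive system and the inverse of the Paschke map.

Nested partitions go back to the Weyl--von Neumann--Berg theorem \cite{Berg}, but we have not seen this construction for Hilbert modules. The other devices are borrowed. Working with all modules at once is in the spirit of \cite{HPR,BEL}. Truncation, the rotation in Lemma \ref{Rotation}, balancing of even cycles and the Eilenberg swindle are found in \cite{HRbook}, and averaging with a cut-off function in \cite{GWY,BR2}. Proposition \ref{Corner} is a matrix form of an argument of Roe \cite{Roe}, carried over to groupoids in \cite{BR1}. No result of \cite{BR1,BR2,BR3} is used. Apart from basic $C^*$-algebra $K$-theory, we quote only the general facts (K1)--(K4) stated below, none of which concerns Roe algebras.

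\tableofcontents

\bigskip

\noindent\textbf{Notations.}
Spaces are locally compact, Hausdorff and second countable. Actions are written on the left, and $g(T)=gTg^{-1}$ is the translate of an operator or a function. Hilbert modules are countably generated, hence separable, and operators are adjointable. We write $\maL$ and $\maK$ for the adjointable and the compact operators, and $S\equiv T$ when $S-T$ is compact. A bounded module map into a direct sum is adjointable as soon as its components are, because its adjoint is then defined and bounded on finitely supported vectors.

An operator $T$ between modules carrying representations of $C_0(Z)$ is \emph{pseudolocal} if $fT\equiv Tf$, and \emph{locally compact} if $fT\equiv0\equiv Tf$, for all $f\in C_0(Z)$. It suffices to test $f\in C_c(Z)$. We use Kasparov's stabilization theorem \cite{K80} in the following form.

\begin{itemize}
\item[(K1)] Every countably generated Hilbert module over a $C^*$-algebra $A$ admits an adjointable isometry into $\ell^2\N\otimes A$.
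\end{itemize}

\section{Review of the dual algebras}\label{Review}

Let $Z$ be a non-empty proper cocompact $\Gamma$-space. Fix a cut-off function, that is, a function $c\ge0$ in $C_c(Z)$ with $\sum_g g(c)^2=1$.

\begin{definition}
A \emph{$Z$-module} is a $\Gamma$-Hilbert $B$-module with a non-degenerate equivariant representation of $C_0(Z)$. An operator $T:E\to E'$ between $Z$-modules is \emph{properly supported} if for every $f\in C_c(Z)$ there is $f'\in C_c(Z)$ with $fT=fTf'$ and $Tf=f'Tf$.

We denote by $D(E,E')$ the norm closure of the invariant, properly supported, pseudolocal operators. We put $D(E)=D(E,E)$, let $C(E)$ be its ideal of locally compact elements, and put $Q(E)=D(E)/C(E)$.
\end{definition}

The basic example is $H=H_Z$, with the diagonal action. Here $L^2Z$ is formed with an invariant Radon measure of full support, and $\ell^2\Gamma$ carries the regular representation.

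For $B=C(X)$, the algebra $D(H)$ is the algebra $D^*_\Gamma(X;(Z,L^2Z\otimes\ell^2\Gamma^\infty))$ of \cite{BR2}, and likewise for $C$ and $Q$. Indeed, $C(X)$ acts through the module structure, so conditions involving $C_0(X\times Z)$ need only be tested on $C_0(Z)$. Moreover, for any proper invariant metric, an invariant operator $T$ is properly supported exactly when it has finite propagation. If the propagation is at most $R$, take $f'=1$ on the $(R+1)$-neighbourhood of $\supp f$. Conversely, if $c^2T=c^2Tf'$, then $T=\sum_g g(c^2Tf')$ has propagation at most $\diam(\supp c\cup\supp f')$.

We next recall averaging. For real $k\in C_c(Z)$, the function $\sum_g g(k)^2$ is continuous and invariant, hence bounded. Therefore
\[
S_k:E\to\ell^2(\Gamma,E),\qquad (S_k\xi)(g)=g(k)\xi,
\]
is a well-defined operator, and $S_c$ is an isometry. If $t:E\to E'$ satisfies $t=ktk$, we set
\[
\Av(t)=\sum_{g\in\Gamma} g(t)=S_k^*\diag(g(t))\,S_k .
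\]
After multiplication on either side by an element of $C_c(Z)$, the sum has finitely many non-zero terms. So $\Av(t)$ is invariant and properly supported. It is pseudolocal if $t$ is pseudolocal, and locally compact if $t$ is compact.

Kasparov cycles may have degenerate representations. So let $M$ be a $\Gamma$-Hilbert $B$-module with an arbitrary equivariant representation of $C_0(Z)$, and let $M^\circ$ be the $Z$-module $\overline{C_0(Z)M}$. Multiplication by $f\in C_0(Z)$ is an operator $\hat f:M\to M^\circ$, whose adjoint is multiplication by $\bar f$. Let $\maD(M)$ be the $C^*$-algebra of pseudolocal $T\in\maL(M)$ such that $g(T)-T$ is locally compact for all $g$. The \emph{truncation} of $T\in\maL(M)$ is
\[
\Phi(T)=\Av(\hat c\,T\hat c^{\,*})\in\maL(M^\circ).
\]

\begin{lemma}\label{Truncation}\
\begin{enumerate}
\item $\Phi$ induces a unital $*$-homomorphism $\maD(M)\to Q(M^\circ)$ which vanishes on locally compact operators.
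\item If $E$ is a $Z$-module and $T\in\maD(E)$, then $T-\Phi(T)$ is locally compact.
\item The invariant, properly supported, locally compact operators are dense in $C(E)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $\Phi$ is unital and preserves adjoints. By the properties of $\Av$, it sends $\maD(M)$ into $D(M^\circ)$ and locally compact operators into $C(M^\circ)$. For $T\in\maD(M)$ and $f\in C_c(Z)$ we have, with finite sums,
\[
\Phi(T)\hat f=\sum_g\widehat{g(c)}\,g(T)\,g(c)f\equiv\sum_g\widehat{g(c)}\,g(c)f\,T=\hat f\,T .
\]
This proves (2). It also shows that $R=\Phi(T'T)-\Phi(T')\Phi(T)$ satisfies $R\hat f\equiv0$ for $T,T'\in\maD(M)$. Taking $k\in C_c(Z)$ equal to $1$ on $\supp f$, we get $Rf=R\hat f\hat k^*\equiv0$. Since $R$ is pseudolocal, it lies in $C(M^\circ)$, which proves (1).

For (3), write $T\in C(E)$ as a limit of invariant, properly supported, pseudolocal operators $T_n$. The operators $T_n-\Phi(T_n)+\Phi(T)$ are of the required kind by (2). They converge to $T$ because $\Phi(\cdot)=S_c^*\diag(g(\cdot))S_c$ is contractive.
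\end{proof}

\section{Functoriality of the dual algebras}\label{Functoriality}

\subsection{Change of module}

The following theorem is proved in Appendix \ref{Construction}.

\begin{theorem}\label{Covering}
For every $Z$-module $E$ there is an invariant, properly supported, pseudolocal isometry $E\to H_Z$.
\end{theorem}

An isometry $V\in D(E,E')$ defines, by $T\mapsto VTV^*$, a morphism from the extension $0\to C(E)\to D(E)\to Q(E)\to0$ to that of $E'$. We write $V_*$ for the three induced maps in $K$-theory.

\begin{lemma}\label{Rotation}
The maps $V_*$ do not depend on the isometry $V\in D(E,E')$. Consequently, suppose that $\alpha_E$ are homomorphisms from the groups $K_i(Q(E))$, or from the groups $K_i(C(E))$, to a fixed group. If they are compatible with inclusions of direct summands, then $\alpha_{E'}V_*=\alpha_E$ for every isometry $V\in D(E,E')$.
\end{lemma}

\begin{proof}
If $W\in D(E,E')$ is a second isometry, the self-adjoint unitary
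\[
\begin{pmatrix}1-VV^*&VW^*\\ WV^*&1-WW^*\end{pmatrix}\in M_2(D(E'))
\]
conjugates $VTV^*\oplus0$ to $0\oplus WTW^*$, so $V_*=W_*$. For the second claim, apply this to the isometries $\xi\mapsto(\xi,0)$ and $\xi\mapsto(0,V\xi)$ from $E$ to $E\oplus E'$.
\end{proof}

Every $Z$-module $E$ thus has canonical maps $\kappa_E$ from the $K$-theory of $C(E)$, $D(E)$, $Q(E)$ to that of $C(H)$, $D(H)$, $Q(H)$. They satisfy
\begin{equation}\label{Kappa}
\kappa_H=\id,\qquad \kappa_{E'}V_*=\kappa_E\quad\text{for every isometry }V\in D(E,E').
\end{equation}
Since $H^n\cong H$, the lemma also shows that $K_i(Q(H))$ is generated by projections ($i=0$) or unitaries ($i=1$) of $Q(H)$ itself, without matrices.

\subsection{Change of space}

Let $\iota:Z'\hookrightarrow Z$ be a non-empty closed invariant subset. Restriction of functions makes every $Z'$-module a $Z$-module. This does not change its three algebras, because $C_c(Z)\to C_c(Z')$ is onto. We may therefore define
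\[
\iota^D=\kappa_{H_{Z'}}:K_i(D(H_{Z'}))\longrightarrow K_i(D(H_Z)),
\]
and similarly $\iota^C$ and $\iota^Q$. Together they form a morphism of six-term sequences. By Lemma \ref{Rotation} they are compatible with composition of inclusions.

For $B=C(X)$ these are the maps of \cite{BR2}. There they are induced by $W\otimes1_{C(X)}$, where $W$ is an invariant isometry of finite propagation between the underlying Hilbert spaces such that $W^*fW\equiv f$ for all $f\in C_0(Z)$. Expanding $(fW-Wf)^*(fW-Wf)$ shows that $W$ is pseudolocal. Hence $W\otimes1\in D(H_{Z'},H_Z)$, and Lemma \ref{Rotation} applies.

\section{The Paschke--Higson isomorphism}

\subsection{Statement}

An odd Kasparov cycle is a pair $(M,F)$, with $M$ as in Section \ref{Review} and $F\in\maD(M)$, such that $F-F^*$ and $F^2-1$ are locally compact. In an even cycle, $M=M_+\oplus M_-$ is graded and $F$ is odd. A cycle is \emph{degenerate} if $[F,f]$, $f(F-F^*)$, $f(F^2-1)$ and $f(g(F)-F)$ vanish for all $f$ and $g$. An \emph{operator homotopy} is a norm-continuous path of operators $F$ on a fixed $M$, each giving a cycle. For example, a locally compact perturbation of $F$ is joined to $F$ by a segment. We use the standard description of $KK$-theory, which is also the one adopted in \cite[Appendix B]{BR2}.

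\begin{itemize}
\item[(K2)] $KK^j_\Gamma(C_0(Z),B)$ is the set of cycles of parity $j$ modulo the equivalence relation generated by unitary equivalence, operator homotopy and addition of degenerate cycles (\cite{Sk}, and \cite[5.11]{BS} in the equivariant case). Every class contains a cycle with non-degenerate representation, namely its product with the unit class of $C_0(Z)$ \cite[\S2]{K88}.
\end{itemize}

If $a\in\maD(M)$ is a projection, respectively a unitary, modulo locally compact operators, it defines the odd, respectively even, cycle
\[
x(a)=(M,2a-1),\qquad\text{respectively}\qquad
x(a)=\Bigl(M\oplus M,\begin{pmatrix}0&a^*\\a&0\end{pmatrix}\Bigr).
\]
Apply this to lifts of projections and unitaries of $M_n(Q(E))=Q(E^n)$. Homotopies lift to operator homotopies, and the projection $0$ and the unitary $1$ give degenerate cycles. We obtain the \emph{Paschke map}
\[
\maP_E:K_i(Q(E))\longrightarrow KK_\Gamma^{i+1}(C_0(Z),B),\qquad [a]\longmapsto[x(a)].
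\]
Including $E$ as a direct summand in a larger module only adds a degenerate cycle. So Lemma \ref{Rotation} gives
\begin{equation}\label{PaschkeNatural}
\maP_H\,\kappa_E=\maP_E .
\end{equation}

\begin{theorem}\label{Paschke}
$\maP_H$ is an isomorphism for $i=0,1$.
\end{theorem}

\subsection{Proof of the duality theorem}

\begin{proof}[Proof of Theorem \ref{Paschke}]
\textbf{Step 1: the inverse on cycles.}
To a cycle $x=(M,F)$ we attach a module $N_x$ and an operator $a_x\in\maD(N_x)$. If $x$ is odd, let $N_x=M$ and $a_x=(1+F)/2$. If $x$ is even, let $U:M_+\to M_-$ be the corresponding component of $F$, and let $a_x$ be the shift
\[
\cdots\xrightarrow{\ 1\ }M_+\xrightarrow{\ 1\ }M_+\xrightarrow{\ U\ }M_-\xrightarrow{\ 1\ }M_-\xrightarrow{\ 1\ }\cdots
\]
on the direct sum $N_x$ of all the terms displayed. Modulo locally compact operators, $a_x$ is a projection in the first case and a unitary in the second. By Lemma \ref{Truncation}(1) we may set
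\[
\beta(x)=\kappa_{N_x^\circ}[\Phi(a_x)]\in K_i(Q(H)).
\]

\textbf{Step 2: $\beta$ descends to $KK$-theory.}
By \eqref{Kappa}, $\beta$ is additive and invariant under unitary equivalence. An operator homotopy gives a homotopy of $\Phi(a_x)$, so it does not change $\beta(x)$. If $x$ is degenerate, its infinite direct sum $x^\infty$ is a cycle and $x\oplus x^\infty\cong x^\infty$, whence $\beta(x)=0$. Now apply (K2).

\textbf{Step 3: $\maP_H\beta=\id$.}
By (K2), take $x$ with non-degenerate representation. By \eqref{PaschkeNatural} and Lemma \ref{Truncation}(2),
\[
\maP_H\beta(x)=[x(\Phi(a_x))]=[x(a_x)].
\]
In the odd case $x(a_x)=x$. In the even case $x(a_x)$ is the direct sum of the cycles defined by the arrows in Step 1. The arrow $U$ gives $x$ up to a locally compact perturbation, and the identity arrows together give a degenerate cycle.

\textbf{Step 4: $\beta\maP_H=\id$.}
Let $a\in D(H)$ lift a projection or a unitary of $Q(H)$. Such classes generate $K_i(Q(H))$, and $\Phi(a)=a$ in $Q(H)$. In the first case $a_{x(a)}=a$, so $\beta(x(a))=[a]$. In the second case $a_{x(a)}=a_{x(1)}\,(a\oplus1)$, where $a$ acts on one summand of $\bigoplus_{\Z}H$. Since $x(1)$ is degenerate, \eqref{Kappa} gives $\beta(x(a))=\beta(x(1))+[a]=[a]$.
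\end{proof}

\section{The universal exact sequence}

We first recall the assembly map. Put $A=B\rtimes_r\Gamma$, with canonical unitaries $u_h$. For a $Z$-module $E$, let $E\rtimes\Gamma$ be the Hilbert $A$-module obtained by completing the finite sums $\sum_h\xi_hu_h$ for the inner product $\langle\xi u_g,\eta u_h\rangle=u_g^*\langle\xi,\eta\rangle u_h$. We need two more general facts.

\begin{itemize}
\item[(K3)] $\maK(E\rtimes\Gamma)=\maK(E)\rtimes_r\Gamma$. Hence $\maL(E\rtimes\Gamma)$ is the multiplier algebra of $\maK(E)\rtimes_r\Gamma$, and it contains $\maL(E)$ and the $u_h$ \cite[\S3]{K88}.
\item[(K4)] For a countably generated Hilbert $A$-module $\maE$, all isometries $\maE\to\ell^2\N\otimes A$ induce the same map $m_\maE:K_*(\maK(\maE))\to K_*(A)$. It is bijective if $\maE$ is full \cite{BGR}. The identification $KK^*(\C,A)=K_*(A)$ sends the cycle defined by a projection or a unitary $a\in\maL(\maE)/\maK(\maE)$ to $m_\maE\,\partial[a]$ \cite[\S17.5]{Bl}.
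\end{itemize}

Sign conventions in (K4) have no effect on exactness. Consider the cut-off projection and its range,
\[
p=\sum_{h\in\Gamma}c\,h(c)\,u_h,\qquad \maE=p\,(E\rtimes\Gamma).
\]
The assembly map $\mu^Z:KK_\Gamma^*(C_0(Z),B)\to K_*(A)$ is Kasparov's descent followed by the product with $[p]$. On cycles it reads
\[
\mu^Z[E,F]=[\maE,pFp]\in KK^*(\C,A).
\]
The Baum--Connes map $\mu$ is the limit of the maps $\mu^Z$ over $Z\subset\EG$ \cite{BCH}.

\begin{theorem}\label{Main}
There is a periodic exact sequence
\[
\cdots\to RK_i(\Gamma;B)\xrightarrow{\ \mu_i\ }K_i(B\rtimes_r\Gamma)\to S_{i+1}(\Gamma;B)\to RK_{i+1}(\Gamma;B)\to\cdots .
\]
\end{theorem}

It remains to identify the ideal $C(H)$ and the connecting map. One computation does both.

\begin{proposition}\label{Corner}
For every $Z$-module $E$ there is an injective unital $*$-homomorphism $\theta:\maL(\maE)\to\maL(E)$ such that $\theta(\maK(\maE))=C(E)$ and $\theta(pTp)=\Phi(T)$ for all $T\in\maL(E)$.
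\end{proposition}

\begin{proof}
The regular representation $\sigma$ of $\maK(E)\rtimes_r\Gamma$ on $\ell^2(\Gamma,E)$ is given by
\[
(\sigma(T)\eta)(g)=g(T)\eta(g),\qquad(\sigma(u_h)\eta)(g)=\eta(gh).
\]
It is faithful and non-degenerate, so by (K3) it extends faithfully to $\maL(E\rtimes\Gamma)$. We have
\[
(\sigma(p)\eta)(g)=g(c)\sum_h(gh)(c)\,\eta(gh)=(S_cS_c^*\eta)(g).
\]
Therefore $\theta(y)=S_c^*\sigma(y)S_c$ is an injective unital $*$-homomorphism on $\maL(\maE)=p\,\maL(E\rtimes\Gamma)\,p$. For $T\in\maL(E)$ and $h\in\Gamma$,
\[
\theta(p\,Tu_h\,p)=\sum_g g(c)\,g(T)\,(gh)(c)=\Av(c\,T\,h(c)).
\]
Taking $h=e$ gives $\theta(pTp)=\Phi(T)$.

By (K3), $\theta(\maK(\maE))$ is the closed span of the operators $\Av(c\,T\,h(c))$ with $T$ compact, and these lie in $C(E)$. Conversely, let $R$ be invariant, properly supported and locally compact. The operators $T_h=c\,R\,h(c)$ are compact, only finitely many are non-zero, and
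\[
R=\Av(c^2R)=\sum_h\Av(c\,T_h\,h(c)).
\]
By Lemma \ref{Truncation}(3), such operators $R$ are dense in $C(E)$.
\end{proof}

Define $\maM_E=m_\maE\circ(\theta^{-1})_*:K_*(C(E))\to K_*(A)$. These maps are compatible with inclusions of direct summands, so Lemma \ref{Rotation} gives
\begin{equation}\label{MoritaNatural}
\maM_H\,\kappa_E=\maM_E .
\end{equation}

\begin{proposition}\label{Square}
The map $\maM_H$ is an isomorphism, and the following diagram commutes:
\[
\begin{CD}
K_i(Q(H)) @>{\partial}>> K_{i+1}(C(H))\\
@V{\maP_H}VV @VV{\maM_H}V\\
KK_\Gamma^{i+1}(C_0(Z),B) @>{\mu^Z}>> K_{i+1}(B\rtimes_r\Gamma).
\end{CD}
\]
\end{proposition}

\begin{proof}
Take $E=H$. Choose $\psi\in L^2Z$ with $\|c\psi\|=1$, and put $\xi_b=\psi\otimes\delta_e\otimes\delta_1\otimes b$ for $b\in B$. Then
\[
\langle p\xi_b,p\xi_{b'}\rangle=\sum_h\langle c\xi_b,h(c\xi_{b'})\rangle u_h=b^*b',
\]
because $h$ moves $\delta_e$ unless $h=e$. The ideal spanned by the inner products of $\maE$ thus contains $B$, so $\maE$ is full. By (K4), $\maM_H$ is bijective.

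For $T\in D(H)$, Lemma \ref{Truncation}(2) and Proposition \ref{Corner} give
\[
T-\theta(pTp)=T-\Phi(T)\in C(H)=\theta(\maK(\maE)).
\]
So $\theta^{-1}$ is defined on $D(H)$ and is a morphism of extensions
\[
\begin{CD}
0@>>>C(H)@>>>D(H)@>>>Q(H)@>>>0\\
@. @VVV @VVV @VV{T\mapsto pTp}V\\
0@>>>\maK(\maE)@>>>\maL(\maE)@>>>\maL(\maE)/\maK(\maE)@>>>0 .
\end{CD}
\]
For a projection or a unitary $a\in Q(H)$, naturality of $\partial$ and (K4) now give
\[
\maM_H\,\partial[a]=m_\maE\,\partial[pap]=\mu^Z[x(a)]=\mu^Z\maP_H[a].\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
Choose one cut-off function on $\EG$ whose support meets every closed invariant cocompact subset $Z$ in a compact set (see \cite{Tu}), and use its restriction on each $Z$. By Theorem \ref{Paschke} and Proposition \ref{Square}, the six-term sequence of $0\to C(H_Z)\to D(H_Z)\to Q(H_Z)\to0$ becomes
\[
\begin{aligned}
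\cdots\to KK^i_\Gamma(C_0(Z),B)\xrightarrow{\ \mu^Z\ }K_i(B\rtimes_r\Gamma)&\to K_i(D(H_Z))\\
&\to KK^{i+1}_\Gamma(C_0(Z),B)\to\cdots .
\end{aligned}
\]
An inclusion $\iota:Z'\hookrightarrow Z$ induces the morphism $(\iota^C,\iota^D,\iota^Q)$ between these sequences. Regarding $H_{Z'}$ as a $Z$-module composes its Paschke map with the usual map $\iota_*$ of $KK$-theory. It does not change $\maM_{H_{Z'}}$, since $c$ acts through its restriction to $Z'$. Hence \eqref{PaschkeNatural} and \eqref{MoritaNatural} say that $\iota^Q$ corresponds to $\iota_*$, and $\iota^C$ to the identity of $K_*(B\rtimes_r\Gamma)$. The theorem follows because direct limits preserve exactness.
\end{proof}

\appendix

\section{Construction of covering isometries}\label{Construction}

We prove Theorem \ref{Covering}. Fix a metric on $Z$, and write
\[
H_Z=\bigoplus_{g\in\Gamma}\delta_g\otimes H^0,\qquad H^0=L^2Z\otimes\ell^2\N\otimes B .
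\]
The group only enters in the last step. We shall use the following remark. If $U\subset Z$ is open and $M$ carries a representation of $C_0(Z)$, then for $f\in C_0(Z)$ and $\lambda\in\C$ the operator $f-\lambda$ has norm at most $\sup_U|f-\lambda|$ on $\overline{C_0(U)M}$.

\begin{proof}[Proof of Theorem \ref{Covering}]
\textbf{Step 1: cutting.}
For each $n\ge1$ choose finitely many functions $\varphi_{n,j}\ge0$ in $C_c(Z)$, with supports of diameter at most $1/n$, such that $\sum_j\varphi_{n,j}^2=1$ on $\supp c$. For a word $w=(j_1,\dots,j_n)$ of length $|w|=n\ge0$, put
\[
U_w=\{c\,\varphi_{1,j_1}\cdots\varphi_{n,j_n}\ne0\},\qquad E_w=\overline{C_0(U_w)E},\qquad E(n)=\bigoplus_{|w|=n}E_w ,
\]
discarding the words for which $U_w$ is empty. If $w'$ extends $w$, then $U_{w'}\subset U_w$. Define $R_n:E(n-1)\to E(n)$ by
\[
R_n\xi=(\varphi_{n,j}\,\xi)_j\in\bigoplus_jE_{wj}\qquad(\xi\in E_w).
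\]
This is an isometry commuting with $C_0(Z)$. Its adjoint is $(\eta_j)_j\mapsto\sum_j\varphi_{n,j}\eta_j$.

\textbf{Step 2: removing compact parts.}
Given $e_n=\bigoplus_{|w|=n}e_w$, with $e_w\in\maK(E_w)$ and $0\le e_w\le1$, put
\[
A_n=e_n^{1/2}R_n,\qquad T_n=(1-e_n)^{1/2}R_n .
\]
Then $A_n$ is compact, $T_n\equiv R_n$ is pseudolocal, and $A_n^*A_n+T_n^*T_n=1$. Write $T_{n,m}=T_n\cdots T_{m+1}:E(m)\to E(n)$, with $T_{m,m}=1$.

Taking each $e_w$ far enough along an approximate unit of $\maK(E_w)$ makes $T_n$ as small as we wish on any given finite set of vectors. Fix a dense sequence $(\xi_{m,k})_k$ in each $E(m)$, and choose $e_1,e_2,\dots$ in turn so that $\|T_{n,m}\xi_{m,k}\|\le1/n$ whenever $m,k<n$. The $T_n$ are contractions, so $T_{n,m}\xi\to0$ as $n\to\infty$, for every $\xi\in E(m)$. The telescoping sum
\[
\sum_{n=m+1}^N(A_nT_{n-1,m})^*(A_nT_{n-1,m})=1-T_{N,m}^*T_{N,m}
\]
then shows that
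\[
v_m:E(m)\to\bigoplus_{n>m}E(n),\qquad v_m\xi=(A_nT_{n-1,m}\,\xi)_{n>m},
\]
is an isometry. It maps $E_w$ into the sum of the $E_{w'}$ with $w'$ extending $w$. Moreover
\begin{equation}\label{Tail}
v_0\equiv v_mT_{m,0},
\end{equation}
because the difference consists of the first $m$ components of $v_0$, which are compact.

\textbf{Step 3: placing the parts in $H^0$.}
Identify $H^0$, as a $C_0(Z)$-module, with a sum of copies $H^0_w$ of itself indexed by the non-empty words. For each such $w$, choose a unit vector $\psi_w\in C_0(U_w)L^2Z$ and, by (K1), an isometry $J_w:E_w\to\ell^2\N\otimes B$. The maps $\xi\mapsto\psi_w\otimes J_w\xi$ from $E_w$ to $H^0_w$ add up to an isometry $J:\bigoplus_{n\ge1}E(n)\to H^0$.

We claim that the isometry $v=Jv_0:E(0)\to H^0$ is pseudolocal. Let $f\in C_0(Z)$, and let $\varepsilon_m$ be the largest oscillation of $f$ on the sets $U_w$ with $|w|=m$. Then $\varepsilon_m\to0$, since $f$ is uniformly continuous on $\supp c$.

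Fix $w$ of length $m$ and a point $z_w\in U_w$. The operator $Jv_m$ maps $E_w$ into $\overline{C_0(U_w)G_w}$, where $G_w$ is the sum of the $H^0_{w'}$ with $w'$ extending $w$. On both of these modules $f-f(z_w)$ has norm at most $\varepsilon_m$. So $[f,Jv_m]=[f-f(z_w),Jv_m]$ maps $E_w$ into $G_w$ with norm at most $2\varepsilon_m$. The $G_w$ with $|w|=m$ are mutually orthogonal, hence
\[
\|[f,Jv_m]\|\le2\varepsilon_m .
\]
Since $T_{m,0}$ is pseudolocal, \eqref{Tail} gives $[f,v]\equiv[f,Jv_m]\,T_{m,0}$. Thus $[f,v]$ lies within $2\varepsilon_m$ of the compact operators for every $m$, and is compact.

\textbf{Step 4: averaging.}
Multiplication by $c$ is an operator $E\to E(0)$ commuting with $C_0(Z)$. Define
\[
t:E\to H_Z,\qquad t\xi=\delta_e\otimes v(c\xi).
\]
Then $t$ is pseudolocal and $t^*t=c^2$. Also $t=ktk$ for any real $k\in C_c(Z)$ equal to $1$ on $\supp c$, because every $U_w$ lies in $\supp c$. So $V=\Av(t)$ is invariant, properly supported and pseudolocal. The operators $g(t)$ take their values in distinct summands of $\bigoplus_g\delta_g\otimes H^0$, and therefore
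\[
V^*V=\sum_g g(t^*t)=\sum_g g(c)^2=1.\qedhere
\]
\end{proof}

\end{document}
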